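\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof that permutation stability\\ can be arbitrarily poor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bradford proved that the stability growth function of a two-generator permutation stable group can exceed any prescribed function. We give a short elementary proof, using new examples defined by a recursive presentation. Stability comes from one operation on finite sets, which cuts a long dihedral orbit into short ones. The only outside results used are two classical facts about amalgamated free products.
\end{abstract}

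\section{Introduction}

Let $\F$ be the free group on a finite set $X$, and let $\pi\colon\F\to\Gamma$ be an epimorphism. By an \emph{action} we mean a homomorphism $\rho\colon\F\to\Sym(\Omega)$ with $\Omega$ finite and nonempty. It is an \emph{action of $\Gamma$} if it factors through $\pi$. Permutations act on the left. For permutations $\sigma,\tau$ and actions $\rho,\phi$ on the same set $\Omega$, put
\[
d(\sigma,\tau)=\frac{|\{\omega\in\Omega:\sigma\omega\ne\tau\omega\}|}{|\Omega|},
\qquad
d(\rho,\phi)=\max_{g\in X}d(\rho(g),\phi(g)).
\]
Bi-invariance of $d$ gives $d(\rho(r),\phi(r))\le |r|\,d(\rho,\phi)$ for every word $r$, where $|r|$ is its length.

Let $\delta\in(0,1]$ and let $E\subseteq\ker\pi$ be finite. Call $(\delta,E)$ an \emph{$\epsilon$-test} if every action $\rho$ with $d(\rho(r),\id)<\delta$ for all $r\in E$ is at distance less than $\epsilon$ from an action of $\Gamma$. The group $\Gamma$ is \emph{stable} if it has an $\epsilon$-test for every $\epsilon>0$. Its \emph{stability growth function} \cite{Br} is then
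\[
F_\Gamma^\pi(x)=\inf\Big\{\frac1\delta\sum_{r\in E}|r| \;:\; (\delta,E)\text{ is a }(1/x)\text{-test}\Big\}\qquad(x\ge1).
\]

\begin{theorem}[Bradford]\label{thm:B}
There is an absolute constant $x_0$ such that, for every nondecreasing $F\colon[1,\infty)\to(0,\infty)$, there are a stable group $\Gamma$ and an epimorphism $\pi$ from the free group of rank two onto $\Gamma$ with $F_\Gamma^\pi(x)\ge F(x)$ for all $x\ge x_0$.
\end{theorem}

This is \cite[Theorem 1.3]{Br}, in the two-generator form stated in Section~3 of that paper.

\paragraph{Previous work.}
The only earlier proof we know is Bradford's, which uses generalised B.\,H.~Neumann groups. Their stability is deduced from the criterion of Becker, Lubotzky and Thom \cite{BLT} in terms of invariant random subgroups. Checking that criterion uses the Weiss approximation method of Levit and Lubotzky \cite{LeLu}, a result of Bowen, Grigorchuk and Kravchenko on subgroups of lamplighter groups \cite{BGK}, and a theorem of Babai on primitive permutation groups. The lower bound comes from comparing residual finiteness growth with the growth of local embeddings into finite groups. Dogon, Levit and Vigdorovich \cite{DLV} had earlier proved a Hilbert--Schmidt analogue for the same groups, using character theory and a similar comparison.

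\paragraph{What is new.}
We give a different family of groups, for which none of these tools is needed. From now on $\F$ is free on $a,b$. Put $k_n=(6^n)!$, and for each $n\ge1$ let $m_n$ be a positive multiple of $k_n$. In particular $4\mid m_n$. Define words
\[
u_0=b,\qquad u_1=a,\qquad w_n=u_n^2u_{n-1},\qquad u_{n+1}=w_n^{m_n}\qquad(n\ge1),
\]
and let $\pi$ be the natural map from $\F$ onto
\[
\Gamma=\langle\, a,b\mid u_0^2,\ u_1^4,\ u_2^4,\ u_3^4,\ \dots\rangle .
\]

\begin{theorem}\label{thm:main}
\textup{(a)} The group $\Gamma$ is stable for every such sequence $(m_n)$.

\textup{(b)} There is an absolute constant $x_0$ with the following property. For every nondecreasing $F\colon[1,\infty)\to(0,\infty)$, the sequence $(m_n)$ can be chosen so that, for all $x\ge x_0$ and every $(1/x)$-test $(\delta,E)$, the set $E$ contains a word of length greater than $F(x)$.
\end{theorem}

Since $\delta\le1$, this implies Theorem~\ref{thm:B}. Bradford's examples have the further property of being amenable. That is not part of Theorem~\ref{thm:B}, and we do not recover it.

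The idea is that each new relator turns an infinite dihedral group into a finite one. Imposing it on an action costs little, because long dihedral orbits can be cut into short ones. But the relator can be made as long as we like while still failing in one fixed finite action.

Repeatedly subdividing an amalgam and replacing the new vertex group by a quotient is an idea from Dunwoody's inaccessible groups and folding sequences \cite{Du}. Cutting long cycles into short ones is the familiar idea behind Rokhlin's lemma. The intermediate groups $G_n$ below are virtually free, so their stability is a case of a theorem of Lazarovich and Levit \cite{LaLe}; we do not use that theorem.

We use just two facts about an amalgam $Y*_PZ$.
\begin{itemize}
\item \emph{Normal form} \cite[Chapter I, \S1]{Se}. The factors $Y$ and $Z$ embed, and a nonempty product whose terms lie alternately in $Y\setminus P$ and $Z\setminus P$ is nontrivial. Such a product is called \emph{reduced}.
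\item \emph{Residual finiteness} \cite{Ba}. If $Y$ and $Z$ are residually finite and $P$ is finite, then $Y*_PZ$ is residually finite.
\end{itemize}

\section{Adding one relator at a time}

Write $r_0=u_0^2$ and $r_n=u_n^4$ for $n\ge1$, and let
\[
G_n=\langle\, a,b\mid r_0,\dots,r_n\rangle\qquad(n\ge1).
\]
The group $G_n$ and the words $u_n,w_n$ depend only on $m_1,\dots,m_{n-1}$. We obtain $G_{n+1}$ from $G_n$ by killing $r_{n+1}=w_n^{4m_n}$.

\begin{lemma}\label{lem:structure}
In $G_n$, write $u=u_n$, $v=u_{n-1}$, $s=u^2$ and $w=w_n=sv$. There is a decomposition $G_n=H*_CK$, depending only on $m_1,\dots,m_{n-1}$, such that:
\begin{enumerate}
\item[\textup{(i)}] $H$ and $K$ are residually finite, $a,b\in H\cup K$, and $|C|=2^{n-1}$;
\item[\textup{(ii)}] $u\in H$, $u^2\notin C$, $v\in K\setminus C$ and $v^2\in C$;
\item[\textup{(iii)}] each element of $C$ conjugates $u$ to $u^{\pm1}$ and $v$ to $v^{\pm1}$.
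\end{enumerate}
Moreover, put $A=\langle C,s\rangle$, $B=\langle C,v\rangle$ and $D=\langle C,s,v\rangle$. Then:
\begin{enumerate}
\item[\textup{(iv)}] $C$ is normal in $D$, the element $w$ has infinite order, $w^2$ centralises $C$, and $\langle w^j\rangle$ is normal in $D$ for every even $j$;
\item[\textup{(v)}] $A$ and $B$ embed in the finite group $Q=D/\langle w^{4m_n}\rangle$, and
\[
G_n=H*_AD*_BK,\qquad G_{n+1}=H*_AQ*_BK .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$, properties (i)--(iii) hold with $H=\langle a\mid a^4\rangle$, $K=\langle b\mid b^2\rangle$ and $C=1$. Assume (i)--(iii) for $n$. We prove (iv) and (v) for $n$, and then (i)--(iii) for $n+1$.

Put $z=v^2\in C$. Since $u^4=v^4=1$, property (iii) shows that $s$ and $z$ centralise $C$. Hence $z$ is central in $D$, and $z^2=1$. For $c\in C$ we have $cvc^{-1}\in\{v,vz\}$, so $v$ normalises $C$. Thus $C$ is normal in $D$, and by (ii) it has index two in both $A$ and $B$. By normal form $D=A*_CB$. So $D/C$ is the infinite dihedral group generated by the involutions $sC$ and $vC$, and $w$ has infinite order. Also
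\[
cwc^{-1}\in\{w,wz\}\quad(c\in C),\qquad sws^{-1}=vs=zw^{-1}.
\]
Squaring, we see that
\begin{equation}\label{eq:invert}
C\text{ centralises }w^2,\qquad s\text{ inverts }w^2 .
\end{equation}
As $D=\langle C,s,w\rangle$, this proves (iv).

Next, $G_n=H*_CK=H*_A(A*_CB)*_BK$. Killing $w^{4m_n}$ replaces the middle factor $D$ by $Q$. The finite groups $A$ and $B$ meet the infinite cyclic group $\langle w^{4m_n}\rangle$ trivially, so they embed in $Q$. The group $Q/C$ is dihedral of order $8m_n$. This proves (v).

Finally, write $G_{n+1}=H'*_{C'}K'$ with
\[
H'=Q*_BK,\qquad C'=A,\qquad K'=H .
\]
Property (i) persists, because $B$ and $Q$ are finite, $H\cup K\subseteq H'\cup K'$ and $|A|=2|C|$. The new distinguished elements are $u'=w^{m_n}\in H'$ and $v'=u\in K'$. In $Q/C$ the element $(u')^2=w^{2m_n}$ is a nontrivial rotation, whereas $A/C$ is generated by a reflection. So $(u')^2\notin A$. We have $(v')^2=s\in A$. Also $v'\notin A$, since squares of elements of $A$ lie in $C$ and $s$ does not. This gives (ii). Property (iii) holds for $u'$ by \eqref{eq:invert}, as $m_n$ is even. It holds for $v'=u$ because elements of $C$ conjugate $u$ to $u^{\pm1}$ and $s$ commutes with $u$.
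\end{proof}

\section{Stability}

\begin{lemma}[Cutting]\label{lem:cut}
Let $\rho$ be an action of $G_n$ on $\Omega$, and let $j$ be a positive multiple of $k_n$. There is an action $\phi$ of $G_n$ on $\Omega$ with
\[
\phi(w_n^j)=\id\qquad\text{and}\qquad d(\rho,\phi)\le\frac1n\, d(\rho(w_n^j),\id).
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:structure}. Let $\Lambda$ be the set of points moved by $\rho(w^j)$. It is $D$-invariant, since $\langle w^j\rangle$ is normal in $D$. Call the $C$-orbits \emph{blocks}. Since $C$ is normal in $D$, the group $D$ permutes the blocks, and $s^2$ and $v^2$ preserve every block. Join each block $U$ to $sU$ and to $vU$ by edges labelled $s$ and $v$, omitting loops. The blocks in one $D$-orbit have equal size, and they form a path or a cycle whose labels alternate.

Suppose that a $D$-orbit $O\subseteq\Lambda$ has at least $4n+3$ blocks. Take a simple path in it with $4n+2$ edges, and drop the end edge labelled $s$. This leaves distinct blocks
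\[
U_0\overset{v}{\longleftrightarrow}U_1\overset{s}{\longleftrightarrow}U_2\overset{v}{\longleftrightarrow}\cdots\overset{s}{\longleftrightarrow}U_{4n}\overset{v}{\longleftrightarrow}U_{4n+1},
\]
with $U_{4n}=w^{2n}U_0$. Let $\sigma$ be the involution of $\Omega$ that acts as $w^{2n}$ on $U_0$, as $w^{-2n}$ on $U_{4n}$, and trivially elsewhere. By (iv), $\sigma$ commutes with the action of $C$. We therefore get a new action of $G_n=H*_CK$ by keeping the action of $H$ and conjugating the action of $K$ by $\sigma$. Call this operation a \emph{cut}.

After the cut, $v$ interchanges $U_1$ with $U_{4n}$, and the edges of the subpath from $U_1$ to $U_{4n}$ are unchanged. So $U_1\cup\dots\cup U_{4n}$ has become a $D$-orbit, with $4n$ blocks and $4n|U_0|$ points. The action of $D$ outside $O$ is unchanged. Each of $a,b$ lies in $H$ or $K$, so its permutation is either unchanged or conjugated by $\sigma$. As $\sigma$ moves $2|U_0|$ points, each generator changes at no more than $4|U_0|$ points. This is $1/n$ times the size of the orbit cut off.

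Keep the set $\Lambda$ fixed, and repeat as long as it contains a $D$-orbit with at least $4n+3$ blocks. An orbit that has been cut off is never cut again, so the orbits cut off are disjoint subsets of $\Lambda$. Hence the process stops, at an action $\phi$ in which each generator has changed at no more than $|\Lambda|/n$ points. Every $D$-orbit in $\Lambda$ now has at most $(4n+2)2^{n-1}\le6^n$ points. Since $(6^n)!$ divides $j$, the permutation $\phi(w^j)$ is trivial on $\Lambda$. It is also trivial outside $\Lambda$, where the action of $D$ has not changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For an action $\rho$ of $\F$, put $\Delta_n(\rho)=\max_{0\le i\le n}d(\rho(r_i),\id)$.

\emph{Step 1: there is $c_n\ge1$ such that every $\rho$ is within $c_n\Delta_n(\rho)$ of an action of $G_n$.}
For $n=1$, redefine $\rho(a)$ to be the identity on its cycles of length not dividing $4$, and $\rho(b)$ to be the identity on its cycles of length not dividing $2$. This gives $c_1=1$. If $\psi$ is an action of $G_n$ within $c_n\Delta_n(\rho)$ of $\rho$, then
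\[
d(\psi(r_{n+1}),\id)\le(1+c_n|r_{n+1}|)\,\Delta_{n+1}(\rho).
\]
Applying Lemma~\ref{lem:cut} to $\psi$ with $j=4m_n$ shows that we may take $c_{n+1}=c_n+1+c_n|r_{n+1}|$.

\emph{Step 2: every action of $G_n$ is within $1/n$ of an action of $\Gamma$.}
Lemma~\ref{lem:cut} with $j=m_n$ gives an action $\phi$ of $G_n$ within $1/n$ such that $\phi(u_{n+1})=\id$. Then $\phi(u_{n+2})=\phi(u_n)^{m_{n+1}}=\id$, because $4\mid m_{n+1}$. The recursion now gives $\phi(u_i)=\id$ for all $i>n$. So $\phi$ satisfies every relator of $\Gamma$.

Given $\epsilon>0$, choose $n\ge2/\epsilon$. By the two steps, $\delta=1/(nc_n)$ and $E=\{r_0,\dots,r_n\}$ form an $\epsilon$-test.
\end{proof}

\section{The lower bound}

\begin{lemma}\label{lem:long}
Fix $m_1,\dots,m_{n-1}$ and $R>0$. If $m_n$ is large enough, then every word of length at most $R$ that is trivial in $G_{n+1}$ is trivial in $G_n$.
\end{lemma}

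\begin{proof}
Call a sequence of homomorphisms $Y\to Y_i$ \emph{eventually faithful} if each nontrivial element of $Y$ has nontrivial image for all large $i$. Suppose that these maps are also injective on a finite subgroup $P$. Then each element of $Y\setminus P$ maps outside $P$ for all large $i$. So each reduced product in an amalgam $Y*_PZ$ remains reduced in $Y_i*_PZ$ for all large $i$. By normal form, the maps $Y*_PZ\to Y_i*_PZ$ are eventually faithful.

In Lemma~\ref{lem:structure}, the maps $D\to D/\langle w^{4m_n}\rangle$ are eventually faithful as $m_n\to\infty$, since $w$ has infinite order. Apply the preceding observation twice in (v), with $P=B$ and then $P=A$. It follows that the maps $G_n\to G_{n+1}$ are eventually faithful as $m_n\to\infty$. This suffices, as there are only finitely many words of length at most $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
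\emph{Step 1: finite actions chosen independently of $F$.}
Let $\bar u_i$ and $\bar w_i$ be the words obtained by taking $m_i=k_i$ for all $i$. For each $n\ge1$, consider the group $G_{n+1}$ defined by the exponents $k_1,\dots,k_{n-1},2k_n$. It is residually finite by Lemma~\ref{lem:structure}(i). By (iv) and (v), the element $\bar w_n$ has order exactly $8k_n$ in this group, so $\bar u_{n+1}=\bar w_n^{k_n}$ has order $8$. Hence there is an action $\rho_n$, on $N_n$ points say, such that
\begin{equation}\label{eq:rho}
\rho_n(\bar u_0)^2=\rho_n(\bar u_1)^4=\dots=\rho_n(\bar u_n)^4=\id,
\qquad \rho_n(\bar u_{n+1})\text{ has order }8 .
\end{equation}
Adding fixed points, we may assume $N_1<N_2<\cdots$. Fix these actions once and for all, and put $x_0=N_1$.

\emph{Step 2: if $m_i=q_ik_i$ with $q_i\equiv1\pmod4$ for all $i$, then $\rho_n$ is an action of $G_n$ but not of $\Gamma$.}
We claim that $\rho_n(u_i)=\rho_n(\bar u_i)$ for $0\le i\le n$. This is clear for $i=0,1$. If it holds for $i-1$ and $i$, then
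\[
\rho_n(u_{i+1})=\rho_n(\bar w_i)^{q_ik_i}=\rho_n(\bar u_{i+1})^{q_i}.
\]
For $i<n$ this equals $\rho_n(\bar u_{i+1})$, by \eqref{eq:rho} and $q_i\equiv1\pmod 4$. This proves the claim, so $\rho_n$ is an action of $G_n$. For $i=n$ the same formula shows that $\rho_n(u_{n+1})$ has order $8$. Hence $\rho_n(r_{n+1})\ne\id$.

\emph{Step 3: the choice of exponents.}
Given $F$, put $R_n=F(N_{n+1})$. Choose $q_1,q_2,\ldots\equiv1\pmod4$ in turn, each so large that the conclusion of Lemma~\ref{lem:long} holds for $m_n=q_nk_n$ and $R=R_n$. A word that is trivial in $\Gamma$ is trivial in $G_l$ for some $l\ge n$. Since $(R_n)$ is nondecreasing, descending from $l$ to $n$ gives:
\begin{equation}\label{eq:short}
\text{every word in $\ker\pi$ of length at most $R_n$ is trivial in $G_n$.}
\end{equation}

Now let $x\ge x_0$, and take $n$ with $N_n\le x<N_{n+1}$. Suppose that $(\delta,E)$ is a $(1/x)$-test in which every word has length at most $F(x)$. Since $F(x)\le R_n$, Step~2 and \eqref{eq:short} give $\rho_n(r)=\id$ for all $r\in E$. So there is an action $\phi$ of $\Gamma$ with
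\[
d(\rho_n,\phi)<1/x\le1/N_n .
\]
Distinct actions on $N_n$ points are at distance at least $1/N_n$. Thus $\rho_n=\phi$ is an action of $\Gamma$, contradicting Step~2.
\end{proof}

\begin{remark}
The lower bound can also be witnessed on arbitrarily large sets. An action at distance less than $1/(2N_n)$ from a disjoint union of copies of $\rho_n$ agrees with it, for both generators, on at least one whole copy. It is therefore not an action of $\Gamma$. So Step~3 works with any number of copies of $\rho_n$, on taking $x_0=2N_1$, $R_n=F(2N_{n+1})$ and $2N_n\le x<2N_{n+1}$.
\end{remark}

\end{document}
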